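\documentclass[11pt,twoside]{article}
\usepackage{latexsym, amssymb, amsmath, theorem}
\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}
\def\var{\varepsilon}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}
{\bf Syst{\`e}mes dynamiques \slash Dynamical systems}

\bigskip

\centerline{{\bf \Large{On convergence sets of limit periodic continued}}}
\centerline{{\bf \Large{fractions and Ramanujan's conjecture}}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix a sequence $\beta_n\to0$ and let $a$ vary in the continued fraction
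\begin{equation}
\frac{-a_1}{1-\frac{a_2}{1-\frac{a_3}{1-\dots}}},\qquad a_n=ae^{\beta_n}.
\label{fr}\end{equation}
By Van Vleck's theorem [V], it converges for all complex $a$ off the ray
$[\frac14,+\infty)$. Ramanujan asserted that it diverges for $a>\frac14$ (see
[ABJL]), and Gill [Gi] confirmed this when $\sum|\beta_n|<\infty$. Glutsyuk [Gl]
and Tsygvintsev [Ts] found counterexamples, each at one value of $a$. Here we
determine on which subsets of the ray the assertion can fail. For complex
$\beta_n$ these are exactly the $F_{\sigma\delta}$ sets (Theorem \ref{th1}). For
real $\beta_n=o(n^{-1/2})$ the assertion is true for almost every $a$, while
with real $\beta_n=O(n^{-1/2})$ it fails on any prescribed measurable set, up to
a null set (Theorem \ref{th2}). We also extend Markov's convergence theorem to
the support of the measure: the fraction of $\int d\mu(t)/(x-t)$ converges at
almost every $x$ where $\int d\mu(t)/(x-t)^2$ is finite (Theorem \ref{th3}).
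\end{abstract}

\centerline{{\bf \large{Sur les ensembles de convergence des fractions continues}}}
\centerline{{\bf \large{p{\'e}riodiques {\`a} la limite et la conjecture de Ramanujan}}}

\medskip

{\bf R{\'e}sum{\'e}.} La suite $\beta_n\to0$ {\'e}tant fix{\'e}e, on {\'e}tudie
l'ensemble $C(\beta)$ des $a>\frac14$ pour lesquels (\ref{fr}) converge. Selon
Ramanujan, il devrait {\^e}tre vide. On d{\'e}termine les ensembles ainsi
obtenus, exactement dans le cas complexe et {\`a} un ensemble n{\'e}gligeable
pr{\`e}s dans le cas r{\'e}el.

\medskip

\centerline{{\bf \Large{Version fran\c caise abr{\'e}g{\'e}e}}}

\medskip

{\bf Th{\'e}or{\`e}me 1.1.} Pour les suites complexes, les ensembles $C(\beta)$
sont exactement les $F_{\sigma\delta}$ de $(\frac14,+\infty)$.

{\bf Th{\'e}or{\`e}me 1.2.} Pour une suite r{\'e}elle, $C(\beta)$ est maigre. Il
est n{\'e}gligeable si $\beta_n=o(n^{-1/2})$. Tout ensemble mesurable s'obtient,
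{\`a} un ensemble n{\'e}gligeable pr{\`e}s, avec $\beta_n=O(n^{-1/2})$.

{\bf Th{\'e}or{\`e}me 1.3.} La fraction continue d'une mesure $\mu$ {\`a}
support compact converge en presque tout $x$ tel que
$\int(x-t)^{-2}d\mu(t)<\infty$.

\section{Main results and the plan of the paper}

\subsection{Main results}

As in Van Vleck's theorem, convergence is understood on the Riemann sphere. For
a sequence $\beta_n\to0$ put
$$C(\beta)=\{a>\tfrac14:\ \text{the fraction (\ref{fr}) converges}\}.$$
Ramanujan's assertion says that $C(\beta)$ is empty. Recall that an
$F_{\sigma\delta}$ set is a countable intersection of countable unions of closed
sets.

\begin{theorem}\label{th1}
A set $C\subset(\frac14,+\infty)$ equals $C(\beta)$ for some complex sequence
$\beta_n\to0$ if and only if $C$ is an $F_{\sigma\delta}$ set. Given any positive
nonincreasing sequence $r_n\to0$ with $\sum r_n^2=\infty$, one can achieve that
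$|\beta_n|\le r_n$ for all $n$.
\end{theorem}

The convergence set of any sequence of continuous functions is
$F_{\sigma\delta}$, so limit periodicity imposes no restriction at all on the
ray. For example, the fraction can converge exactly at the rational $a>\frac14$,
exactly at the irrational ones, or exactly on a given Cantor set. The analogous
statement for Taylor series on their circle of convergence is false: every
$F_\sigma$ set occurs there [HP], but not every $F_{\sigma\delta}$ set (see [K]).

\begin{theorem}\label{th2}
{\rm(a)} For every real sequence $\beta_n\to0$ the set $C(\beta)$ is meager.

{\rm(b)} If $\beta_n\to0$ is real and
\begin{equation}
\liminf_{N\to\infty}\frac1{\log N}\sum_{n\le N}\beta_n^2=0,
\label{logc}\end{equation}
in particular if $\beta_n=o(n^{-1/2})$, then $C(\beta)$ has measure zero.

{\rm(c)} For every measurable set $C\subset(\frac14,+\infty)$ there is a real
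sequence $\beta_n=O(n^{-1/2})$ such that $C(\beta)$ differs from $C$ by a set of
measure zero.
\end{theorem}

The third theorem gives a condition for convergence on the ray in terms of the
represented function. It does not require limit periodicity. Let $\mu$ be a
probability measure on $\mathbb R$ with compact infinite support, and let
$$f(z)=\int\frac{d\mu(t)}{z-t}.$$
Denote by $f_n$ the convergents of the Jacobi continued fraction of $f$, that is,
its diagonal Pad{\'e} approximants at infinity. Markov [M] proved that $f_n\to f$
outside the convex hull of the support.

\begin{theorem}\label{th3}
One has $f_n(x)\to f(x)$ for Lebesgue almost every real $x$ such that
\begin{equation}\int\frac{d\mu(t)}{(x-t)^2}<\infty.\label{sw}\end{equation}
\end{theorem}

For real $\beta_n$ the fraction (\ref{fr}) is of this type, see (\ref{jac})
below. Condition (\ref{sw}) is the Simon--Wolff criterion [SW]. It holds almost
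everywhere on an interval if and only if almost all perturbations of the first
diagonal entry of the Jacobi matrix have pure point spectrum there. Thus spectral
localization forces the continued fraction to converge almost everywhere on the
spectrum.

\begin{remark}
For real $\beta_n$ with $\sum\beta_n^2<\infty$, statement (b) follows from the
theorems of Deift and Killip [DK] and Killip and Simon [KS] on absolutely
continuous spectrum. Condition (\ref{logc}) goes beyond that class, and by (c)
it cannot be weakened to finiteness of the lower limit. Random potentials of size
$n^{-1/2}$ were studied by Kiselev, Last and Simon [KLS], whose Pr{\"u}fer
variable method we adapt in the proof of (c). The results closest to Theorem
\ref{th3} known to us are Tsygvintsev's study of Runckel's points [Ts] and
Khrushchev's theorem [Kh] on mean convergence of Schur's algorithm. For real
coefficients we describe $C(\beta)$ only up to null sets. We do not obtain an
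exact description like that of Theorem \ref{th1}.
\end{remark}

\subsection{The plan of the proofs}

Following [Gl], we put $T_b(z)=-b/(1+z)$ and
$S_n=T_{a_1}\circ\dots\circ T_{a_n}$. The convergents of (\ref{fr}) are
$\tau_n=S_n(0)$, and $\tau_{n-1}=S_n(\infty)$. For $a>\frac14$ write
$$a=\frac1{4\cos^2k},\qquad 0<k<\frac\pi2,\qquad\omega=e^{2ik}.$$
The map $a\mapsto k$ is a diffeomorphism, and we regard $C$ and $C(\beta)$ as
subsets of $(0,\frac\pi2)$. The fixed points of $T_a$ are
$z_\pm=-e^{\pm ik}/(2\cos k)$. Put $\zeta=(z-z_+)/(z-z_-)$ and
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y_n=\frac i{\sin k}\begin{pmatrix}\cos k&-e^{i(2n-1)k}\\
e^{-i(2n-1)k}&-\cos k\end{pmatrix},$$
$$P_n=e^{\beta_1Y_1/2}\cdots e^{\beta_nY_n/2}.$$

\begin{proposition}\label{mat}
In the coordinate $\zeta$ the transformation $S_n$ has matrix $P_ne^{inkH}$. In
particular,
\begin{equation}
\zeta(\tau_n)=P_n(\omega^{n+1}),\qquad\zeta(\tau_{n-1})=P_n(\omega^n).
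\label{tn}\end{equation}
\end{proposition}

\begin{proof}
In this coordinate $T_a$ is multiplication by $\omega$, with matrix $U=e^{ikH}$.
The points $z=\infty,0$ become $\zeta=1,\omega$. The vectors $(1,1)$ and
$(\omega,1)$ are eigenvectors of $Y_1$ with eigenvalues $1$ and $-1$. Hence
$e^{\beta Y_1/2}$ is the matrix of $z\mapsto e^\beta z$. It remains to use the
equalities $T_{a_n}=e^{\beta_n}T_a$ and $Y_n=U^{n-1}Y_1U^{1-n}$.
\end{proof}

In Section 2 we show that small nonresonant complex perturbations keep $P_n$
almost diagonal and let us prescribe its diagonal as a function of $k$. Since
the growth of $P_n$ can be both created and undone, this gives Theorem \ref{th1}.
In Section 3 we show that for real perturbations convergence at almost every
point is governed by the polynomial growth of $P_n$. This gives Theorem
\ref{th2}. Theorem \ref{th3} is proved in Section 4.

\section{Complex coefficients. Proof of Theorem \ref{th1}}

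Each $\tau_n$ is a continuous function of $k$ with values in the sphere. By the
Cauchy criterion, $C(\beta)$ is an $F_{\sigma\delta}$ set. For the converse, fix
an $F_{\sigma\delta}$ set $C$ and a sequence $r_n$ as in the Theorem. We use two
lemmas.

\begin{lemma}\label{mtl}{\bf (Main Technical Lemma).}
Let $I\subset(0,\frac\pi2)$ be a compact interval, $\phi$ a real continuous
function on $I$, and $\delta>0$. For every sufficiently large $m$ there exist
$m'>m$ and numbers $\beta_n\in\mathbb C$, $t_n\in[0,1]$, $m<n\le m'$, such that
$|\beta_n|\le r_n$, $t_{m'}=1$ and
$$\|P_m^{-1}P_n-e^{t_n\phi(k)H}\|\le\delta
\quad\text{for all }k\in I,\ m<n\le m'.$$
\end{lemma}

Note that $P_m^{-1}P_n$ does not depend on $\beta_1,\dots,\beta_m$. Lemma
\ref{mtl} is proved at the end of the Section. The next lemma is a form of the
classical theorem of Hahn and Sierpi{\'n}ski.

\begin{lemma}\label{hs}
There are continuous functions $\phi_j\ge0$ on $(0,\frac\pi2)$ such that
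$\phi_j(k)\to\infty$ for $k\in C$ and $\liminf\phi_j(k)<\infty$ for $k\notin C$.
\end{lemma}

\begin{proof}
Write the complement of $C$ as $\bigcup_m\bigcap_sO_{m,s}$ with open sets
$O_{m,1}\supset O_{m,2}\supset\cdots$. Choose continuous functions $g_{m,s,l}$,
$l\ge1$, with values in $[0,1]$ and vanishing outside $O_{m,s}$, so that at each
point of $O_{m,s}$ at least one of them equals 1 and only finitely many are
nonzero. Enumerate the triples $(m,s,l)$ by $j=1,2,\dots$ and put
$$\phi_j=m\,g_{m,s,l}+j\,(1-g_{m,s,l}).$$
If $k\in\bigcap_sO_{m,s}$, then $\phi_j(k)=m$ infinitely often. If $k\in C$, then
for each $m$ only finitely many of the numbers $g_{m,s,l}(k)$ are nonzero. Hence
$\phi_j(k)\to\infty$.
\end{proof}

\subsection{Construction of the fraction}

Take compact intervals $I_1\subset I_2\subset\cdots$ exhausting $(0,\frac\pi2)$,
and put $\phi_0=0$, $n_0=0$, $P_0=\mathrm{Id}$. Suppose that $\beta_n$ is defined
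for $n\le n_{j-1}$. Apply Lemma \ref{mtl} with $I=I_j$,
$\phi=\phi_j-\phi_{j-1}$ and a small $\delta=\delta_j$, taking $m>n_{j-1}$. Put
$\beta_n=t_n=0$ for $n_{j-1}<n\le m$, and $n_j=m'$. For $n_{j-1}<n\le n_j$ define
$$\psi_n=(1-t_n)\phi_{j-1}+t_n\phi_j,\qquad G_n=P_ne^{-\psi_nH},$$
and put $G_0=\mathrm{Id}$. Then
$$G_{n_{j-1}}^{-1}G_n=e^{\phi_{j-1}H}P_{n_{j-1}}^{-1}P_ne^{-\psi_nH}.$$
We choose $\delta_j$ so small that this matrix is within $2^{-j}$ of the identity
on $I_j$.

Every $k$ belongs to all but finitely many $I_j$. Therefore $G_n(k)$ converges to
a matrix $G(k)$ of determinant 1. By (\ref{tn}),
$$\zeta(\tau_n)=G_n(e^{2\psi_n}\omega^{n+1}),\qquad
\zeta(\tau_{n-1})=G_n(e^{2\psi_n}\omega^n).$$
If $k\in C$, then $\psi_n(k)\to\infty$, so $\zeta(\tau_n)\to G(\infty)$. If
$k\notin C$, then $\psi_n(k)$ is bounded along a subsequence. Since
$\omega\ne1$, the spherical distance between $\tau_n$ and $\tau_{n-1}$ is bounded
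away from zero along that subsequence. Thus $C(\beta)=C$, which proves Theorem
\ref{th1}.

\subsection{Proof of Lemma \ref{mtl}}

We use second order averaging, as in the asymptotic integration method of Harris
and Lutz [HL]. Consider the functions
$$\lambda_\xi(k)=\frac{\cot k}{\cos\xi-\cos2k},\qquad 0<\xi<\min I.$$
Their real span is dense in $C(I,\mathbb R)$. Indeed, if a measure $\nu$ on $I$
annihilates all of them, then the analytic function
$s\mapsto\int\cot k\,(s-\cos2k)^{-1}d\nu(k)$ vanishes on an interval, and hence
near infinity. So $\cot k\,d\nu$ annihilates the polynomials in $\cos2k$, and
$\nu=0$. We may therefore assume that $\phi=\sum_ls_l\lambda_{\xi_l}$ is a finite
sum with real $s_l$ and distinct $\xi_l$.

Choose complex numbers $c_l$ with $c_l^2=8is_l$, and put
$$\gamma_n=\sum_lc_l\cos n\xi_l,\qquad W_n=\tfrac12\gamma_nY_n,\qquad
\var_n=\frac{r_n}{1+\sum_l|c_l|},\qquad\beta_n=\var_n\gamma_n.$$
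The entries of $W_n$ are trigonometric polynomials in $n$. Their frequencies are
$\pm\xi_l$ on the diagonal and $\pm(2k\pm\xi_l)$ off the diagonal. Let $Q_n$ be
the trigonometric polynomial with the same frequencies such that
$Q_n-Q_{n-1}=W_n$. Put
$$F_n=Q_{n-1}W_n+\tfrac12W_n^2=\tfrac12(Q_{n-1}+Q_n)W_n.$$
The frequencies of $F_n$ are $\pm\xi_l\pm\xi_{l'}$ on the diagonal and
$\pm(2k\pm\xi_l\pm\xi_{l'})$ off the diagonal. The latter stay away from
$2\pi\mathbb Z$ for $k\in I$. So the mean value $\Lambda$ of $F_n$ is diagonal,
and the equation $R_n-R_{n-1}=F_n-\Lambda$ has a solution bounded uniformly in
$n$ and $k\in I$. The sequence $Q_n$ is uniformly bounded as well.

Let us compute $\Lambda$. A term $e^{in\theta}$ of $W_n$ contributes
$\frac1{2i}\cot(\theta/2)e^{in\theta}$ to $\frac12(Q_{n-1}+Q_n)$. The cotangent
is odd, so the products of diagonal entries contribute nothing to $\Lambda$. The
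upper right entry of $W_n$ has coefficient $-ic_le^{-ik}/(4\sin k)$ at the
frequencies $2k\pm\xi_l$. The lower left entry has coefficient
$ic_le^{ik}/(4\sin k)$ at the opposite frequencies. Hence
$$\Lambda=\sum_l\frac{c_l^2}{32i\sin^2k}
\Big(\cot\big(k+\tfrac{\xi_l}2\big)+\cot\big(k-\tfrac{\xi_l}2\big)\Big)H
=\sum_l\frac{c_l^2}{8i}\lambda_{\xi_l}H=\phi H.$$

Put $Z_n=\mathrm{Id}+\var_nQ_n+\var_n^2R_n$. Comparing the terms of first and
second order, we obtain, for large $n$ and uniformly on $I$,
$$Z_{n-1}e^{\var_nW_n}Z_n^{-1}
=e^{\var_n^2\phi H}+O(\var_n^3+\var_{n-1}-\var_n).$$
Let $m'$ be the first index with $\sum_{m<n\le m'}\var_n^2\ge1$, and put
$t_n=\min(1,\sum_{m<j\le n}\var_j^2)$. The sequence $\var_n$ is nonincreasing, so
the error terms for $m<n\le m'$ add up to $O(\var_m)$. Multiplying the above
equalities gives
$$Z_mP_m^{-1}P_nZ_n^{-1}=e^{t_n\phi H}+O(\var_m).$$
Since $Z_m$ and $Z_n$ equal $\mathrm{Id}+O(\var_m)$, the Lemma follows for large
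$m$. \hfill$\Box$

\section{Real coefficients. Proof of Theorem \ref{th2}}

In this Section $\beta_n$ is real. Implied constants may depend on
$\sup|\beta_n|$ and, locally uniformly, on $k$. Now $P_n\in SU(1,1)$, so we can
define $w_n$ by
$$P_n^{-1}\binom11=\binom{w_n}{\overline w_n}.$$
Let $(c_n,d_n)$ be the bottom row of a real matrix of $S_n$ with determinant 1,
in the coordinate $z$. If $N$ is this matrix and $e_1,e_2$ is the standard basis,
then $c_n=\det(N^{-1}e_1,e_1)$ and $d_n=\det(N^{-1}e_1,e_2)$. Computing these
determinants in the coordinate $\zeta$ by Proposition \ref{mat}, we get
\begin{equation}
|c_n|\asymp|\im(w_ne^{-ink})|,\qquad|d_n|\asymp|\im(w_ne^{-i(n+1)k})|.
\label{cd}\end{equation}
In particular, $|c_n|+|d_n|\asymp|w_n|$. We also have
\begin{equation}
|\tau_n-\tau_{n-1}|=\frac1{|c_nd_n|},\qquad
\frac{d_n}{c_n}=1-a_n\frac{c_{n-1}}{d_{n-1}}\ \ (n\ge2),\qquad\frac{d_1}{c_1}=1.
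\label{rec}\end{equation}

Put $x=a^{-1/2}=2\cos k$. An equivalence transformation gives
\begin{equation}
\tau_n=-\frac{e^{\beta_1}}xf_n(x),\qquad
f_n(x)=\frac1{x-\frac{e^{\beta_2}}{x-\dots-\frac{e^{\beta_n}}x}}.
\label{jac}\end{equation}
These are the convergents for the spectral measure of the Jacobi matrix with zero
diagonal and off-diagonal entries $A_j=e^{\beta_{j+1}/2}$. Each $f_n$ is the
Cauchy transform of a finitely supported probability measure. So is
$c_n/(xd_n)$, which by (\ref{rec}) is the same fraction with the coefficients in
reverse order. Any such transform $g$ satisfies Boole's identity
\begin{equation}
|\{x\in\mathbb R:|g(x)|>s\}|=2/s,\qquad s>0.
\label{boole}\end{equation}

Statement (a) is a standard category argument. Since $A_j\to1$, the support of
the spectral measure contains $[-2,2]$. Hence for large $n$ any given subinterval
contains two poles of $f_n$, and a zero between them. The sets
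$\bigcup_{n>N}\{|\tau_n|>2\}$ and $\bigcup_{n>N}\{|\tau_n|<1\}$ are therefore open
and dense. The fraction diverges on the intersection of all these sets.

Statements (b) and (c) rest on the following lemma.

\begin{lemma}\label{crit}
Let $\beta_n\to0$ be real. For almost every $k$ the following hold.

1) If $|w_n|\ge n^3$ for all large $n$, then (\ref{fr}) converges.

2) The fraction (\ref{fr}) diverges if there are infinitely many $m$ with
\begin{equation}
|w_m|\le m^{1/20},\qquad\sum_{m<n\le m+m^{1/4}}|\beta_n|\le m^{-1/5}.
\label{win}\end{equation}
\end{lemma}

\begin{proof}
By (\ref{boole}) and the Borel--Cantelli lemma, $c_n/d_n=O(n^2)$ for almost every
$k$. By (\ref{rec}), then also $d_n/c_n=O(n^2)$. Thus
$|\tau_n-\tau_{n-1}|=O(n^2|w_n|^{-2})$, which proves 1).

For almost every $k$ and all large $M$, the points $k,2k,\dots,Mk$ are
$M^{-1/2}$-dense modulo $\pi$. This follows from the discrepancy bound
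$O(M^{-1+\var})$, valid almost everywhere (see [KN], Chapter 2). Let $k$ be such
a point and let $m$ satisfy (\ref{win}). For $m<n\le m+m^{1/4}$ we have
$w_n=w_m(1+O(m^{-1/5}))$. By (\ref{cd}), one of these $n$ satisfies
$d_n=O(m^{-1/8}|w_m|)$, while $c_n=O(|w_m|)$. Hence
$c_nd_n=O(m^{1/10-1/8})\to0$, and by (\ref{rec}) the sequence $\tau_n$ has no
finite limit. Finally, (\ref{boole}) applied to $f_n$ shows that
$\tau_n\to\infty$ only on a null set.
\end{proof}

\subsection{Proof of statement (b)}

We use the $P_2$ sum rule of [KS], dropping its nonnegative eigenvalue terms. It
gives the following inequality. If a Jacobi matrix has zero diagonal and
$A_j=1$ for large $j$, then the density $\mu'$ of the absolutely continuous part
of its spectral measure satisfies
$$\frac1{4\pi}\int_{-2}^2\log\frac{\sqrt{4-x^2}}{2\pi\mu'(x)}\,\sqrt{4-x^2}\,dx
\le\frac12\sum_j(A_j^2-1-\log A_j^2).$$

As in [DK], we apply this to the truncated perturbation, with $\beta_n$ replaced
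by 0 for $n>m$. The boundary values on the ray of the corresponding fraction are
$S_m(z_\pm)$. By (\ref{jac}),
$$\pi\mu'(x)=xe^{-\beta_1}\frac{|\im z_+|}{|c_mz_++d_m|^2}\asymp|w_m|^{-2}.$$
Also $\int\log^+\mu'\le\int\mu'\le1$. So for every compact interval
$I\subset(0,\frac\pi2)$,
\begin{equation}
\int_I\log^+|w_m|\,dk=O\Big(1+\sum_{n\le m}\beta_n^2\Big).
\label{sr}\end{equation}

Let $N\to\infty$ along a sequence for which
$\sigma_N=\sum_{n\le N}\beta_n^2=o(\log N)$. The range $[N/2,N]$ contains
$\asymp N^{3/4}$ disjoint blocks of $\lceil N^{1/4}\rceil$ consecutive integers.
On one of them $\sum\beta_n^2=O(\sigma_NN^{-3/4})$, and hence
$\sum|\beta_n|=O(\sigma_N^{1/2}N^{-1/4})$. Let this block begin with $m+1$. For
large $N$ the second inequality in (\ref{win}) holds. By (\ref{sr}), the first
one holds outside a subset of $I$ whose measure tends to zero. So almost every
$k\in I$ satisfies (\ref{win}) infinitely often, and (b) follows from Lemma
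\ref{crit}.

\subsection{Proof of statement (c)}

If $|C|=0$, take $\beta_n=0$. Otherwise we use a random perturbation whose
frequencies are drawn from $C\subset(0,\frac\pi2)$ itself. Put
$\beta_1=\beta_2=0$. Split the remaining indices into consecutive blocks
$(m,m+\ell]$ with $\ell=\lceil m^{1/10}\rceil$. On such a block put
$$\beta_n=\var\cos(2n\xi+\varphi),\qquad\var=8m^{-1/2}.$$
Here $\xi$ is uniformly distributed on $C$ and $\varphi$ on $[0,2\pi)$. They are
chosen independently of each other and of the other blocks. Clearly,
$\beta_n=O(n^{-1/2})$.

Let $h$ be the $\pi$-periodic function that equals $\pi/(2|C|)$ on $C\cup(-C)$
and vanishes on the rest of $[-\frac\pi2,\frac\pi2]$. Write its Fourier series as
$\sum_d\rho(d)e^{2idk}$. Then $\rho(d)\to0$, and within a block
\begin{equation}
\mathbb E\beta_n=0,\qquad\mathbb E\beta_j\beta_n=\tfrac12\var^2\rho(n-j).
\label{cov}\end{equation}
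Fix a point $k$ at which the Fej{\'e}r means $h_\ell(k)$ converge to $h(k)$. By
Lebesgue's theorem, almost every $k$ has this property. We claim that almost
surely
\begin{equation}\frac{\log|w_n|}{\log n}\to\frac{4h(k)}{\sin^2k}.
\label{gr}\end{equation}

Consider one block, and let $(A,B)$ be the top row of $P_{m+\ell}^{-1}P_m$. Then
$|A|^2-|B|^2=1$. With $\eta=\overline w_m/w_m$ we have
$$\Delta:=\log\frac{|w_{m+\ell}|}{|w_m|}=\log|A+B\eta|.$$
Put $u_n=i\beta_ne^{i(2n-1)k}/(2\sin k)$ and $\kappa=-\frac i2\cot k$. The matrix
$-\beta_nY_n/2$ has diagonal $(\kappa\beta_n,-\kappa\beta_n)$ and upper right
entry $u_n$, and its square is scalar. Expanding the product of exponentials, we
get
$$A=1+A^{(1)}+O(\var^2\ell^2),\qquad B=B^{(1)}+B^{(2)}+O(\var^3\ell^3),$$
where, with all sums taken over the block,
$$A^{(1)}=\kappa\sum_n\beta_n,\qquad B^{(1)}=\sum_nu_n,\qquad
B^{(2)}=\kappa\sum_{j<n}(\beta_nu_j-\beta_ju_n).$$
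Since $\Delta=\frac12\log(1+|B|^2)+\re\log(1+\eta B/A)$, it follows that
\begin{align*}
\Delta={}&\tfrac12|B^{(1)}|^2+\re(\eta B^{(1)})\\
&+\re\Big(\eta\big(B^{(2)}-A^{(1)}B^{(1)}\big)
-\tfrac12\eta^2\big(B^{(1)}\big)^2\Big)+O(\var^3\ell^3).
\end{align*}

We take the expectation conditioned on the previous blocks, which fixes $\eta$.
By (\ref{cov}),
$$\mathbb EB^{(1)}=0,\qquad
\mathbb E|B^{(1)}|^2=\frac{\var^2\ell}{8\sin^2k}\,h_\ell(k).$$
Each of $B^{(2)}$, $A^{(1)}B^{(1)}$ and $(B^{(1)})^2$ has the form
$\sum_{j,n}\theta_{n-j}\beta_j\beta_ne^{isnk}$, with bounded nonrandom $\theta_d$
and $s\in\{2,4\}$. For fixed $d=n-j$ the sum of $e^{isnk}$ over $n$ is $O(1)$,
because $0<sk<2\pi$. So the expectations of these three terms are
$$O\Big(\var^2\sum_{|d|<\ell}|\rho(d)|\Big)=o(\var^2\ell).$$
Also $\var^3\ell^3=o(\var^2\ell)$. Using $|\Delta|\le|B|$ for the second moment,
we obtain
$$\mathbb E\Delta=\frac\ell m\Big(\frac{4h(k)}{\sin^2k}+o(1)\Big),\qquad
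\mathbb E\Delta^2=O\Big(\frac\ell m\Big),$$
uniformly in $\eta$.

The sum of $\ell/m$ over the blocks up to $n$ is asymptotic to $\log n$. The sum
of $\ell/(m\log^2m)$ over all blocks converges. Hence the strong law of large
numbers for martingales gives (\ref{gr}) at the ends of the blocks. Inside a
block $\log|w_n|$ varies by $O(\var\ell)=o(1)$. This proves (\ref{gr}).

By Fubini's theorem, there is a realization of $\beta$ for which (\ref{gr}) holds
at almost every $k$. On $C$ the limit is at least 4, so the fraction converges
almost everywhere there by Lemma \ref{crit}. Off $C$ the limit is zero. Since
$\beta_n=O(n^{-1/2})$, both inequalities (\ref{win}) then hold for all large $m$,
and the fraction diverges almost everywhere off $C$. This completes the proof of
Theorem \ref{th2}.

\section{Convergence on the support. Proof of Theorem \ref{th3}}

It suffices to prove convergence almost everywhere on a compact set $F$ on which
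the integral (\ref{sw}) is bounded by a constant $M$. We work in the
Lusin--Privalov domain
$$\Omega=\{z=x+iy:\ \operatorname{dist}(x,F)<y<1+\operatorname{diam}F\}.$$
This is a Jordan domain whose boundary is rectifiable and contains $F$. Let
$z\in\overline\Omega$, and let $x_0$ be a point of $F$ nearest to $x$. Then
$|x_0-t|\le3|z-t|$ for all real $t$, so
\begin{equation}\int\frac{d\mu(t)}{|z-t|^2}\le9M\quad\text{on }\overline\Omega.
\label{9m}\end{equation}
By the Cauchy--Schwarz inequality, $f$ is Lipschitz on $\overline\Omega$.
Moreover, $-9My\le\im f\le0$ there. Put
$$g_n=f-f_n,\qquad u_n=\max(0,-\im g_n).$$
Since $\im f_n\le0$ in the upper half-plane, we have $u_n\le9My$. Thus $u_n$ is
subharmonic in $\Omega$ and extends continuously to $\overline\Omega$, with value
zero on $F$.

\begin{lemma}\label{sum}
The series $\sum_nu_n$ is uniformly bounded on $\overline\Omega$, and
$\sum_n|g_n(z)|$ converges at each $z\in\Omega$.
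\end{lemma}

\begin{proof}
Let $p_n$ be the orthonormal polynomials of $\mu$. The off-diagonal entries $A_n$
of its Jacobi matrix are bounded by a constant $L$. For $z\in\overline\Omega$
with $y>0$ put
$$q_n(z)=\int\frac{p_n(t)\,d\mu(t)}{z-t},\qquad K_n=\sum_{j<n}|p_j(z)|^2.$$
We use three classical facts (see [A], Chapter 1): the Wronskian identity, the
Christoffel--Darboux formula, and the fact that $f(z)$ and $f_n(z)$ lie in the
same Weyl disc. They read
$$A_n(q_{n-1}p_n-q_np_{n-1})=1,\qquad yK_n=A_n\im(p_n\overline{p_{n-1}}),\qquad
|g_n(z)|\le\frac1{yK_n}.$$
By Bessel's inequality and (\ref{9m}), $\sum|q_n|^2\le9M$. Summing the first
identity and applying the Cauchy--Schwarz inequality gives
$$K_n\ge\frac{(n-1)^2}{36ML^2}.$$
The second identity gives $yK_n\le\frac L2(K_{n+1}-K_{n-1})$, and hence
$$K_{n+1}\ge(1+2y/L)K_{n-1}.$$
Let $n_0=\lceil1/y\rceil+1$. For $n\ge n_0$ the last two estimates yield
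$$|g_n(z)|\le36ML^2y\,(1+2y/L)^{-(n-n_0-1)/2}.$$
Since $y$ is bounded on $\overline\Omega$, the sum of these terms is bounded
independently of $z$. There remain $O(1/y)$ terms $u_n$ with $n<n_0$, and each is
at most $9My$.
\end{proof}

Fix $z_0\in\Omega$, and let $\nu$ be the harmonic measure of $\Omega$ at $z_0$.
Let $v_n$ be the harmonic function in $\Omega$ with the boundary values of $u_n$.
Then $v_n\ge u_n$, and by Lemma \ref{sum},
$$\sum_nv_n(z_0)=\int\sum_nu_n\,d\nu<\infty.$$
Let $h_n$ be the holomorphic function in $\Omega$ with $\im h_n=v_n$ and
$h_n(z_0)=iv_n(z_0)$. Both $h_n$ and $g_n+h_n$ have nonnegative imaginary part.

By Kolmogorov's weak type inequality ([Ga], Chapter III), the boundary values of
any such function $g$ satisfy $\nu\{|g|>\var\}\le c|g(z_0)|/\var$, with an
absolute constant $c$. Writing $g_n=(g_n+h_n)-h_n$, we get
$$\sum_n\nu\{|g_n|>2\var\}\le\frac c\var\sum_n\big(|g_n(z_0)|+2v_n(z_0)\big)
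<\infty.$$
By the Borel--Cantelli lemma, $g_n\to0$ almost everywhere with respect to $\nu$.
By the theorem of F. and M. Riesz ([P], Chapter 6), harmonic measure and length
have the same null sets on the rectifiable curve $\partial\Omega$. Hence
$f_n\to f$ Lebesgue almost everywhere on $F$, which proves Theorem \ref{th3}.

\section{Bibliography}

[A] N.I.Akhiezer, The classical moment problem, - Oliver and Boyd, 1965.

[ABJL] G.E.Andrews, B.C.Berndt, L.Jacobsen, R.L.Lamphere, The continued fractions
found in the unorganized portions of Ramanujan's notebooks, - Mem. Amer. Math.
Soc. 99 (1992), No 477.

[DK] P.Deift, R.Killip, On the absolutely continuous spectrum of one-dimensional
Schr{\"o}dinger operators with square summable potentials, - Comm. Math. Phys.
203 (1999), 341-347.

[Ga] J.B.Garnett, Bounded analytic functions, - Academic Press, 1981.

[Gi] J.Gill, Infinite compositions of M{\"o}bius transformations, - Trans. Amer.
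Math. Soc. 176 (1973), 479-487.

[Gl] A.A.Glutsyuk, On convergence of generalized continued fractions and
Ramanujan's conjecture, - arXiv:math/0412445.

[HL] W.A.Harris, D.A.Lutz, Asymptotic integration of adiabatic oscillators, -
J. Math. Anal. Appl. 51 (1975), 76-93.

[HP] F.Herzog, G.Piranian, Sets of convergence of Taylor series I, - Duke Math.
J. 16 (1949), 529-534.

[K] T.W.K{\"o}rner, The behavior of power series on their circle of convergence,
- Lecture Notes in Math. 995, Springer, 1983, 56-94.

[Kh] S.Khrushchev, Schur's algorithm, orthogonal polynomials, and convergence of
Wall's continued fractions in $L^2(\mathbb T)$, - J. Approx. Theory 108 (2001),
161-248.

[KLS] A.Kiselev, Y.Last, B.Simon, Modified Pr{\"u}fer and EFGP transforms and the
spectral analysis of one-dimensional Schr{\"o}dinger operators, - Comm. Math.
Phys. 194 (1998), 1-45.

[KN] L.Kuipers, H.Niederreiter, Uniform distribution of sequences, - Wiley, 1974.

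[KS] R.Killip, B.Simon, Sum rules for Jacobi matrices and their applications to
spectral theory, - Ann. of Math. 158 (2003), 253-321.

[M] A.Markoff, Deux d{\'e}monstrations de la convergence de certaines fractions
continues, - Acta Math. 19 (1895), 93-104.

[P] Ch.Pommerenke, Boundary behaviour of conformal maps, - Springer, 1992.

[SW] B.Simon, T.Wolff, Singular continuous spectrum under rank one perturbations
and localization for random Hamiltonians, - Comm. Pure Appl. Math. 39 (1986),
75-90.

[Ts] A.Tsygvintsev, On the convergence of continued fractions at Runckel's points
and the Ramanujan conjecture, - arXiv:math/0412298.

[V] E.B.Van Vleck, On the convergence of algebraic continued fractions whose
coefficients have limiting values, - Trans. Amer. Math. Soc. 5 (1904), 253-262.

\end{document}
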